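\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=135mm,textheight=205mm]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{font=\normalfont,label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\cone}{cone}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
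\newcommand{\pN}{\pi_{\mathcal{N}}}
\newcommand{\dsl}{d_{\mathrm{sl}}}
\newcommand{\Sw}{\Stab^{\mathrm{w}}_\Lambda(\mathcal{D},\mathcal{N})}
\newcommand{\Sq}{\Stab_\Lambda(\mathcal{D}/\mathcal{N})}

\title{Slicings and the lifting of stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we give a short proof of Chou's torsion-pair criterion for lifting Bridgeland stability conditions from a Verdier quotient, and of the resulting product decomposition of the space of weak stability conditions.
The original proof first lifts a heart, and then lifts Harder--Narasimhan filtrations along a Serre quotient.
We lift the slicing directly, by a single induction in the triangulated category, which works for arbitrary slicings on the null category and on the quotient.
All the topological assertions follow from one formula for the distance between lifted slicings.
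\end{abstract}

\section{Introduction}

The stability conditions of \cite{Bri07} give every nonzero object a positive mass.
A weak stability condition may have massless objects, and it induces a Bridgeland stability condition on the Verdier quotient by them.
Recently, Chou \cite{Cho26} determined when this process can be reversed, and used the answer to compare stability conditions on a singular variety and on its resolution.
In this article, we give a simpler proof of Chou's criterion.

Let $\cN$ be a thick subcategory of a triangulated category $\cD$, with quotient functor $\pN\colon\cD\to\cD/\cN$.
We write $\Sw$ for the space of weak stability conditions with massless subcategory $\cN$, and $\heartsuit^b(\cN)$ for the discrete set of hearts of bounded $t$-structures on $\cN$.
We prove the following two theorems.

\begin{theorem}[{\cite[Theorem 1.1]{Cho26}}]\label{thm:main1}
The rule $(Z,\cB)\mapsto(Z,\pN(\cB))$ defines a continuous map
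\[\flat\colon\Sw\longrightarrow\Sq.\]
If $\Sq\neq\varnothing$, then for each $\cH\in\heartsuit^b(\cN)$ the following are equivalent:
\begin{enumerate}
\item Both $(\cN_\cH^{\leq0},(\cN_\cH^{\leq0})^\perp)$ and $({}^\perp(\cN_\cH^{\geq0}),\cN_\cH^{\geq0})$ are torsion pairs in $\cD$.
\item The rule $(Z,\cA)\mapsto(Z\circ\pN,\Per(\cD,\cN;\cA,\cH))$, with
\[\Per(\cD,\cN;\cA,\cH):=\pN^{-1}(\cA)\cap{}^\perp(\cN_\cH^{\geq1})\cap(\cN_\cH^{\leq-1})^\perp,\]
defines a continuous section $\sharp_\cH\colon\Sq\to\Sw$ of $\flat$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Cho26}}]\label{thm:main2}
If $\Sq\neq\varnothing$, then
\[\Psi\colon\Sw\longrightarrow\heartsuit^b(\cN)\times\Sq,\qquad \tau=(Z,\cB)\longmapsto(\cB\cap\cN,\tau^\flat),\]
is a homeomorphism exactly when every $\cH\in\heartsuit^b(\cN)$ satisfies condition \textup{(i)} of Theorem \ref{thm:main1}.
\end{theorem}

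In \cite{Cho26}, the lift is built in three stages.
The first shows that $\Per(\cD,\cN;\cA,\cH)$ is a heart, by constructing truncations in an auxiliary subcategory, extending them to $\cD$, and checking boundedness \cite[Lemma 3.8, Theorem 3.9]{Cho26}.
The second identifies $\cH$ with a torsion class of this heart and $\cA$ with its Serre quotient \cite[Propositions 3.6, 3.10]{Cho26}.
The third lifts exact sequences, and then Harder--Narasimhan filtrations, along the Serre quotient \cite[Lemma 3.17, Theorem 3.18]{Cho26}.

We replace the three stages by one.
Regard $\cH$ as a slicing $\cR$ of $\cN$ with integer phases, let $\cQ$ be a slicing of $\cD/\cN$, and put
\begin{equation}\label{eq:slices}
\cP(\phi):=\pN^{-1}(\cQ(\phi))\cap{}^\perp\cR(<\phi)\cap\cR(>\phi)^\perp.
\end{equation}
Theorem \ref{thm:gluing} constructs the Harder--Narasimhan filtration of an object $E$ by induction on the length of that of $\pN(E)$.
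The inductive step lifts the first factor of $\pN(E)$ and corrects it once with each torsion pair.
It needs no previously lifted $t$-structure, no abelian category and no central charge.
The category $\Per(\cD,\cN;\cA,\cH)$ is then the heart of a bounded $t$-structure simply because it equals $\cP(0,1]$.

Likewise, the three phase estimates of \cite[Propositions 3.21, 3.22, 3.24]{Cho26} are replaced by the identity
\[\dsl(\cP,\cP')=\max\{\dsl(\cR,\cR'),\dsl(\cQ,\cQ')\},\]
which is read off from inclusions of subcategories.
Neither argument uses that $\cR$ has integer phases.

From the literature we use only basic properties of Verdier quotients and slicings, recalled in Section 2.
No result of \cite{Cho26} is assumed.
We do not revisit the geometric applications \cite[Theorems 1.3, 1.4]{Cho26}.

\subsection{Related works}

Besides the statements, we take three ideas from the proof of \cite[Theorem 3.9]{Cho26}: the factorization argument in Lemma \ref{lem:orthogonal}, the use of the torsion pairs to adjust a roof, and the use of shifts to prove necessity.
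Our contribution is the direct construction of the slicing, which makes the three stages above unnecessary, together with the treatment of the topology.

The closest work on slicings is that of Broomhead, Pauksztello, Ploog and Woolf \cite[Section 3]{BPPW22}, whose point of view and notion of compatibility we adopt.
They prove that a compatible slicing is unique, establish descent and its continuity, and glue pairs of slicings which are close to a pair already known to glue.
We claim no novelty for descent or for the description of a compatible slicing by orthogonality, and include proofs for completeness.
Theorem \ref{thm:gluing} differs from their gluing result in that no nearby slicing of $\cD$ is given.

The model for all these constructions is the gluing of $t$-structures along a recollement \cite[\S1.4]{BBD82}; see \cite[Remark 4.12]{FL15} for slicings in that setting.
The hypothesis of two ambient torsion pairs appears in the work of Iyama and Yang \cite{IY20}, and Jin \cite{Jin23} uses it to lift simple-minded collections.
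An induction along the filtration of the image of an object under an exact functor also occurs in \cite{LLL26}, where the required $t$-structures are constructed beforehand.

\subsection{Plan of the paper}

Section 2 recalls the definitions and expresses weak stability conditions through slicings.
In Section 3, we treat descent in \S3.1, lifting in \S3.2, and the topology in \S3.3, where the two theorems are deduced.

\paragraph{Conventions.}
Subcategories are full and closed under isomorphisms, and $\pN(S)$ is the essential image of $S$.
The orthogonals $S^\perp$ and ${}^\perp S$ refer to morphisms of degree zero, and are taken in $\cD$ unless we say otherwise.
We write $E\in S*S'$ if there is a distinguished triangle $X\to E\to X'$ with $X\in S$ and $X'\in S'$, and use the same notation for single objects.
The operation $*$ is associative by the octahedral axiom.

\section{Preliminaries}

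In this section, we collect the standard material that we need.
The functor $\pN$ is the identity on objects, has kernel $\cN$, and satisfies the following \cite[\S2.1]{Nee01}:
\begin{enumerate}
\item[(V1)] Every morphism $\pN(E)\to\pN(F)$ equals $\pN(f)\pN(s)^{-1}$ for a roof $E\xleftarrow{s}X\xrightarrow{f}F$ with $\cone(s)\in\cN$.
\item[(V2)] If $\pN(f)=0$, then $f$ factors through an object of $\cN$.
\end{enumerate}

\begin{definition}
A slicing $\cP$ of $\cD$ is a family of additive subcategories $\cP(\phi)$, $\phi\in\mathbb{R}$, such that $\cP(\phi+1)=\cP(\phi)[1]$, $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$, and every nonzero object has a Harder--Narasimhan filtration
\[E\in F_1*\dots*F_n,\qquad 0\neq F_i\in\cP(\phi_i),\quad\phi_1>\dots>\phi_n.\]
We call the $F_i$ the factors of $E$, and put $\phi^+(E):=\phi_1$ and $\phi^-(E):=\phi_n$.
The zero object has no factors.
Local finiteness is not required.
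\end{definition}

We recall some facts from \cite[Section 3]{Bri07}.
The factors and their phases are unique.
For an interval $I$, the objects whose phases all lie in $I$ form an extension-closed subcategory $\cP(I)$.
Each of $\cP(>t)$ and $\cP(\leq t)$ is the orthogonal of the other, and $\cP(>t)$ is the aisle of a bounded $t$-structure with heart $\cP(t,t+1]$.

Hearts of bounded $t$-structures correspond bijectively to slicings with integer phases \cite[Lemma 3.2]{Bri07}.
The slicing $\cR_\cH$ of $\cH\in\heartsuit^b(\cN)$ has $\cR_\cH(n+1)=\cH[n]$, so that
\begin{equation}\label{eq:integral}
\cR_\cH(>\phi)=\cN_\cH^{\leq0}\bigl[\lfloor\phi\rfloor\bigr],\qquad
\cR_\cH(<\phi)=\cN_\cH^{\geq0}\bigl[\lceil\phi\rceil-2\bigr].
\end{equation}

A torsion pair in $\cD$ consists of additive, summand-closed subcategories $\mathcal{T},\mathcal{F}$ with $\Hom(\mathcal{T},\mathcal{F})=0$ and $\cD=\mathcal{T}*\mathcal{F}$.
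For the pairs in Theorem \ref{thm:main1}(i), everything but the last equality is automatic.

The distance $\dsl(\cP,\cP')\in[0,\infty]$ is the supremum of $|\phi^\pm_{\cP}(E)-\phi^\pm_{\cP'}(E)|$ over both signs and all $E\neq0$.
For $\epsilon\geq0$, we have $\dsl(\cP,\cP')\leq\epsilon$ if and only if
\begin{equation}\label{eq:metric}
\cP(>t+\epsilon)\subseteq\cP'(>t)\quad\text{and}\quad\cP'(>t+\epsilon)\subseteq\cP(>t)\qquad\text{for all }t\in\mathbb{R}.
\end{equation}
Indeed, these inclusions express the bound for $\phi^-$, and their right orthogonals express the bound for $\phi^+$.

Let $v\colon\mathrm{K}(\cD/\cN)\to\Lambda$ be a surjection onto a lattice of finite rank, and give $\cD$ the class map $v\circ\mathrm{K}(\pN)$.
A homomorphism $Z\colon\Lambda\to\mathbb{C}$ can then be evaluated on objects of either category, and we write $Z$ also for $Z\circ\pN$.
We follow the conventions of \cite{Cho26} for weak stability conditions.

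\begin{definition}\label{def:stability}
Let $Z\in\Hom(\Lambda,\mathbb{C})$ and $\cB\in\heartsuit^b(\cD)$.
The pair $(Z,\cB)$ is a weak stability condition if the following hold.
\begin{enumerate}
\item[(a)] For $0\neq E\in\cB$, either $Z(E)\in\mathbb{R}_{>0}e^{i\pi\theta(E)}$ with $\theta(E)\in(0,1]$, or $Z(E)=0$, in which case we put $\theta(E):=1$.
We call $E$ semistable of phase $\theta(E)$ if $\theta(F)\leq\theta(E)$ for all nonzero subobjects $F\subseteq E$.
\item[(b)] Every object of $\cB$ has a finite filtration with semistable quotients of strictly decreasing phases.
\item[(c)] Some quadratic form on $\Lambda_{\mathbb{R}}$ is negative definite on $\ker Z$ and nonnegative on the classes of semistable objects.
\end{enumerate}
It is a Bridgeland stability condition if moreover $Z(E)\neq0$ for all $0\neq E\in\cB$.
\end{definition}

The next lemma is the weak form of \cite[Proposition 5.3]{Bri07}.
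It is used implicitly in \cite{Cho26}; we give the proof because objects of charge zero need some care.

\begin{lemma}\label{lem:dictionary}
Fix $Z$. The map $\cP\mapsto\cP(0,1]$ is a bijection from the slicings such that every $0\neq E\in\cP(\phi)$ satisfies
\begin{equation}\label{eq:charge}
Z(E)\in\mathbb{R}_{>0}e^{i\pi\phi},\qquad\text{or}\qquad Z(E)=0\ \text{ and }\ \phi\in\mathbb{Z},
\end{equation}
to the hearts satisfying \textup{(a)} and \textup{(b)}.
For $\phi\in(0,1]$, the semistable objects of phase $\phi$ are the nonzero objects of $\cP(\phi)$.
\end{lemma}

\begin{proof}
Given $\cP$, the factors of $0\neq E\in\cP(0,1]$ filter $E$ in this heart, and (a) follows by adding their charges.
All factors after the first have phase less than $1$, and hence nonzero charge.
Thus $\theta(E)\leq\phi^+(E)$, with equality exactly when $E$ has one factor.
If $E$ has several factors, the first one destabilizes it.
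If it has one and $0\neq F\subseteq E$, then the first factor of $F$ embeds in $E$, so $\theta(F)\leq\phi^+(F)\leq\theta(E)$.
This proves the last assertion, and with it (b) and injectivity.

Given $\cB$, let $\cP(\phi+n)$, for $\phi\in(0,1]$ and $n\in\mathbb{Z}$, consist of $0$ and the $n$-th shifts of the semistable objects of phase $\phi$.
Filtrations come from (b), applied to cohomology objects.
It is enough to check the vanishing of morphisms inside $\cB$.
Suppose that $f\colon E\to F$ is a nonzero map of semistable objects with $\theta(E)>\theta(F)$, and put $\ell:=\Im(e^{-i\pi\theta(E)}Z)$.
Then $\ell(\ker f)\leq0$, and $\ell(\operatorname{im}f)<0$ because $\theta(\operatorname{im}f)\leq\theta(F)<\theta(E)\leq1$.
This contradicts $\ell(E)=0$.
The axioms just checked imply $\cP(\phi)={}^\perp\cP(<\phi)\cap\cP(>\phi)^\perp$, which is additive.
So $\cP$ is a slicing with heart $\cB$, and \eqref{eq:charge} is clear.
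\end{proof}

We henceforth write weak stability conditions as $(Z,\cP)$.
The Bridgeland stability conditions are those for which the second case of \eqref{eq:charge} never occurs, and $\Sq$ is the set of these on $\cD/\cN$.
An object is massless if all its factors have charge zero.
Both $\Sw$ and $\Sq$ are topologized by the generalized metric $\max\{\|Z-Z'\|,\dsl(\cP,\cP')\}$.

\begin{remark}
Nothing is lost by taking the class map of $\cD$ to factor through $\mathrm{K}(\cD/\cN)$.
By (c), a massless semistable object has class zero, so any class map for which $\Sw\neq\varnothing$ vanishes on $\cN$.
\end{remark}

\section{Descent and lifting of slicings}

In this section, we prove Theorems \ref{thm:main1} and \ref{thm:main2}.
The letters $\cR$, $\cP$ and $\cQ$ refer to $\cN$, $\cD$ and $\cD/\cN$ respectively.

\begin{definition}[{\cite[Definition 3.1]{BPPW22}}]
A slicing $\cP$ is compatible with a pair of slicings $(\cR,\cQ)$ if $\cR(\phi)\subseteq\cP(\phi)$ and $\pN(\cP(\phi))\subseteq\cQ(\phi)$ for all $\phi$.
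We say that $(\cR,\cQ)$ glues if such a $\cP$ exists.
\end{definition}

In this situation, uniqueness of factors shows that the $\cP$-factors of an object of $\cN$ are its $\cR$-factors, and that the $\cQ$-factors of $\pN(E)$ are the nonzero images of the $\cP$-factors of $E$.
In particular, if $\pN(E)\in\cQ(I)$ for an interval $I$, then the factors of $E$ with phases outside $I$ lie in $\cN$, and truncating them away does not change $\pN(E)$.
Hence
\begin{equation}\label{eq:restrict}
\cR(I)=\cP(I)\cap\cN,\qquad\cQ(I)=\pN(\cP(I)).
\end{equation}

\subsection{Descent of slicings}

We first restate membership of $\Sw$ as a compatibility condition.

\begin{proposition}\label{prop:descent}
Let $Z\in\Hom(\Lambda,\mathbb{C})$ and let $\cP$ be a slicing of $\cD$.
Then $(Z,\cP)\in\Sw$ if and only if $\cP$ is compatible with a pair $(\cR_\cH,\cQ)$ such that $\cH\in\heartsuit^b(\cN)$ and $(Z,\cQ)\in\Sq$.
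\end{proposition}

\begin{proof}
By \eqref{eq:restrict}, compatibility implies that the semistable objects of $\cP$ and $\cQ$ have the same nonzero classes.
So condition (c) passes from either one to the other, and we may ignore it.

Suppose that $\cP$ is compatible with such a pair, and let $0\neq E\in\cP(\phi)$.
If $E\in\cN$, then $Z(E)=0$ and $\phi\in\mathbb{Z}$.
Otherwise $0\neq\pN(E)\in\cQ(\phi)$, and $Z(E)\in\mathbb{R}_{>0}e^{i\pi\phi}$.
Thus \eqref{eq:charge} holds, and the massless objects are those with all factors in $\cN$, that is, the objects of $\cN$.

Conversely, let $(Z,\cP)\in\Sw$.
Factors of massless objects are massless and have integer phases, so the categories $\cP(\phi)\cap\cN$ form a slicing $\cR_\cH$.
Put $\cQ(\phi):=\pN(\cP(\phi))$.
Its nonzero objects have charges in $\mathbb{R}_{>0}e^{i\pi\phi}$, and filtrations for $\cQ$ are obtained by applying $\pN$ and omitting zero factors.
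It remains to show that $\Hom(\pN(E),\pN(F))=0$ for $E\in\cP(>t)$ and $F\in\cP(\leq t)$.

Take cohomology and truncations with respect to $\cC:=\cP(t,t+1]$.
The charges of objects of $\cC$ lie in the cone $\{re^{i\pi\phi}\mid r\geq0,\ t<\phi\leq t+1\}$, where a sum vanishes only if each term does.
Therefore $\cC\cap\cN=\{G\in\cC\mid Z(G)=0\}$, and this is closed under quotients in $\cC$.
Now consider a roof $E\xleftarrow{s}X\xrightarrow{f}F$ as in (V1).
For $i\geq1$ we have $H^i(E)=0$, so $H^i(X)$ is a quotient of the massless object $H^{i-1}(\cone(s))$.
Thus $\tau^{\geq1}X\in\cN$, and $\pN$ inverts $u\colon\tau^{\leq0}X\to X$.
Since $\tau^{\leq0}X\in\cP(>t)$, we have $fu=0$, and so $\pN(f)=0$.
\end{proof}

\subsection{Lifting of slicings}

Given slicings $\cR$ and $\cQ$ and a real number $t$, put
\[\cU_t:=\pN^{-1}(\cQ(>t))\cap{}^\perp\cR(\leq t),\qquad
\cV_t:=\pN^{-1}(\cQ(\leq t))\cap\cR(>t)^\perp.\]

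\begin{lemma}\label{lem:orthogonal}
We have $\Hom(\cU_t,\cV_t)=0$.
If $\cP$ is compatible with $(\cR,\cQ)$, then $\cP(>t)=\cU_t$ and $\cP(\leq t)=\cV_t$; in particular, $\cP$ is unique.
\end{lemma}

\begin{proof}
A morphism from $E\in\cU_t$ to $F\in\cV_t$ vanishes in $\cD/\cN$, so by (V2) it factors through some $K\in\cN$.
Take a triangle $K'\to K\to K''$ with $K'\in\cR(>t)$ and $K''\in\cR(\leq t)$.
As $\Hom(E,K'')=0$, the morphism factors through $K'$, and as $\Hom(K',F)=0$, it is zero.

For compatible $\cP$, the definitions give $\cP(>t)\subseteq\cU_t$ and $\cP(\leq t)\subseteq\cV_t$.
Then $\cU_t\subseteq{}^\perp\cP(\leq t)=\cP(>t)$ and $\cV_t\subseteq\cP(>t)^\perp=\cP(\leq t)$.
\end{proof}

The following theorem is the main step.

\begin{theorem}\label{thm:gluing}
Let $\cR$ be a slicing of $\cN$, and suppose that $\cD/\cN$ admits a slicing.
The following are equivalent:
\begin{enumerate}
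\item For every $\phi$, we have $\cD=\cR(>\phi)*\cR(>\phi)^\perp$ and $\cD={}^\perp\cR(<\phi)*\cR(<\phi)$.
\item The pair $(\cR,\cQ)$ glues for every slicing $\cQ$.
\item For some slicing $\cQ$, the pairs $(\cR,\cQ_n)$ glue for all $n\in\mathbb{Z}$, where $\cQ_n(\phi):=\cQ(\phi+n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii):
Define $\cP(\phi)$ by \eqref{eq:slices}.
These categories are additive, and satisfy $\cP(\phi+1)=\cP(\phi)[1]$, $\cR(\phi)\subseteq\cP(\phi)$ and $\pN(\cP(\phi))\subseteq\cQ(\phi)$.
For $\phi>\psi$ we have $\cP(\phi)\subseteq\cU_\psi$ and $\cP(\psi)\subseteq\cV_\psi$, so $\Hom(\cP(\phi),\cP(\psi))=0$ by Lemma \ref{lem:orthogonal}.

We construct a Harder--Narasimhan filtration of $E\in\cD$ by induction on the number $m$ of factors of $\pN(E)$.
If $m=0$, then $E\in\cN$ and we take its $\cR$-filtration.
Otherwise, let $A\to\pN(E)$ be the first step of the $\cQ$-filtration, with $A\in\cQ(\phi)$.
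By (V1), this map is the image of a morphism $X\to E$, up to an isomorphism $\pN(X)\simeq A$.
Replacing $X$ by its first term in the decomposition ${}^\perp\cR(<\phi)*\cR(<\phi)$, we may assume that $X\in{}^\perp\cR(<\phi)$.

Let $C$ be the cone of $X\to E$.
Then $\pN(C)$ has $m-1$ factors, all of phase less than $\phi$, so $C$ has a filtration by induction.
Write $C\in L*B$, where $L$ collects the factors of phase at least $\phi$, and $B$ the others.
The object $L$ lies in ${}^\perp\cR(<\phi)$, because its factors do.
Its image $\pN(L)$ is zero, because it lies both in $\cQ(\geq\phi)$ and in $\pN(B)[-1]*\pN(C)\subseteq\cQ(<\phi)$.
Since $E\in X*L*B$, there is thus an object $Y\in X*L$ with
\[E\in Y*B,\qquad\pN(Y)\simeq A,\qquad Y\in{}^\perp\cR(<\phi).\]

The other decomposition in (i) gives a triangle $K\to Y\to F$ with $K\in\cR(>\phi)$ and $F\in\cR(>\phi)^\perp$.
We have $\pN(F)\simeq A$ and $F\in Y*K[1]\subseteq{}^\perp\cR(<\phi)$, so $F\in\cP(\phi)$.
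Now
\[E\in K*F*B,\]
and the $\cR$-factors of $K$, followed by $F$ and by the factors of $B$, have strictly decreasing phases.
This is the required filtration.

(ii) $\Rightarrow$ (iii) is immediate.

(iii) $\Rightarrow$ (i):
Let $\cP_n$ be compatible with $(\cR,\cQ_n)$, and fix $E$ and $\phi$.
For $n\gg0$ we have $\pN(E)\in\cQ_n(\leq\phi)$, so the $\cP_n$-factors of $E$ of phase greater than $\phi$ lie in $\cN$.
Hence
\[E\in\cR(>\phi)*\cP_n(\leq\phi)\subseteq\cR(>\phi)*\cR(>\phi)^\perp.\]
For $n\ll0$ we have $\pN(E)\in\cQ_n(\geq\phi)$, and in the same way
\[E\in\cP_n(\geq\phi)*\cR(<\phi)\subseteq{}^\perp\cR(<\phi)*\cR(<\phi).\qedhere\]
\end{proof}

\subsection{Topology of compatible slicings}

It remains to compare the distances on the three categories.

\begin{proposition}\label{prop:distance}
If $\cP$ and $\cP'$ are compatible with $(\cR,\cQ)$ and $(\cR',\cQ')$ respectively, then
\[\dsl(\cP,\cP')=\max\{\dsl(\cR,\cR'),\dsl(\cQ,\cQ')\}.\]
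\end{proposition}

\begin{proof}
By \eqref{eq:metric}, it suffices to show, for all $s$ and $t$, that
\[\cP(>s)\subseteq\cP'(>t)\iff\cR(>s)\subseteq\cR'(>t)\ \text{ and }\ \cQ(>s)\subseteq\cQ'(>t).\]
The forward implication follows from \eqref{eq:restrict}.
For the converse, taking orthogonals in $\cN$ gives $\cR'(\leq t)\subseteq\cR(\leq s)$.
Hence $\cU_s\subseteq\cU'_t$, where $\cU'_t$ is formed from $(\cR',\cQ')$, and Lemma \ref{lem:orthogonal} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}]
Proposition \ref{prop:descent} assigns to $(Z,\cP)\in\Sw$ a pair $(\cH,(Z,\cQ))$.
If $\cB=\cP(0,1]$, then $\cH=\cB\cap\cN$ and $\cQ(0,1]=\pN(\cB)$ by \eqref{eq:restrict}.
So $\flat$ is well defined, and this assignment is the map $\Psi$.

Give $\heartsuit^b(\cN)$ the distance $\dsl(\cR_\cH,\cR_{\cH'})$.
Its finite values are integers, so it induces the discrete topology.
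By Lemma \ref{lem:orthogonal} and Proposition \ref{prop:distance}, $\Psi$ is an isometric embedding for the maximum metric on the product.
In particular, $\flat$ is continuous.

Now suppose that $\Sq\neq\varnothing$.
By Proposition \ref{prop:descent}, the image of $\Psi$ consists of the pairs $(\cH,(Z,\cQ))$ for which $(\cR_\cH,\cQ)$ glues.
With $(Z,\cQ)$, the space $\Sq$ contains all the shifts $((-1)^nZ,\cQ_n)$.
Theorem \ref{thm:gluing} and \eqref{eq:integral} therefore give
\begin{equation}\label{eq:image}
\cH\text{ satisfies Theorem \ref{thm:main1}(i)}\iff\{\cH\}\times\Sq\subseteq\operatorname{im}\Psi.
\end{equation}
An isometric embedding is a homeomorphism exactly when it is surjective, so Theorem \ref{thm:main2} follows.

If $\cH$ satisfies Theorem \ref{thm:main1}(i), then $\sharp_\cH:=\Psi^{-1}(\cH,-)$ is an isometric section of $\flat$.
By Lemma \ref{lem:orthogonal}, it sends $(Z,\cA)$ to the weak stability condition with charge $Z$ and heart
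\[\cP(0,1]=\cU_0\cap\cV_1=\pN^{-1}(\cA)\cap{}^\perp(\cN_\cH^{\geq1})\cap(\cN_\cH^{\leq-1})^\perp=\Per(\cD,\cN;\cA,\cH).\]
This is condition (ii).
Conversely, assume (ii).
Since $\Per(\cD,\cN;\cA,\cH)\cap\cN=\cN_\cH^{\leq0}\cap\cN_\cH^{\geq0}=\cH$, we have $\Psi(\sharp_\cH(\sigma))=(\cH,\sigma)$ for every $\sigma\in\Sq$.
Condition (i) follows from \eqref{eq:image}.
\end{proof}

\begin{remark}
The lifting of hearts in \cite[Theorem 3.9]{Cho26} is a by-product.
Let $\cH$ satisfy Theorem \ref{thm:main1}(i), and let $\cQ$ be the slicing with integer phases of any $\cA\in\heartsuit^b(\cD/\cN)$, which need not carry a stability condition.
Theorem \ref{thm:gluing} gives a slicing compatible with $(\cR_\cH,\cQ)$, and by Lemma \ref{lem:orthogonal} its heart is $\Per(\cD,\cN;\cA,\cH)$.
\end{remark}

\end{document}
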